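# Noise, losses and quantum memory in practical two-state and four-state quantum bit commitment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly for which levels of noise and loss the two-state practical quantum bit commitment protocol is secure. Outside an explicit region, a single-qubit measurement lets the committer open either value. Inside it, the protocol is binding with exponentially small error against all coherent attacks whose quantum memory is below a fixed fraction of the number of signals. For the standard angle $\theta=\pi/4$ we find the largest tolerable memory to within a factor 2.5. For every angle, it tends to the Schumacher compression rate as noise and loss vanish. For the four-state protocol we find the largest tolerable memory to within 1.4% at every error rate below the threshold of 14.6%. The proofs combine single-qubit entropy inequalities with a lemma that turns a bound on average test scores into an exponentially small binding error.

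## I. Bit commitment

In a bit commitment, Alice fixes a bit now and discloses it to Bob later. The protocol should be *concealing* (Bob learns nothing early), *binding* (Alice cannot change her mind) and *viable* (honest openings are accepted). Quantum mechanics alone cannot guarantee all three [1], so practical protocols assume that quantum memory is limited. In the simplest ones, Bob sends qubits, Alice commits by measuring one of two observables on all of them, and she opens by showing the outcomes. The four-state version is due to Damgård *et al.* [2] and to Danan and Vaidman [3]. Loura *et al.* [4] introduced the two-state version, which was later implemented in optical fiber [5].

The analysis in [4] treats two strategies: measuring in the Breidbart basis, and storing some qubits individually. A later study [6] improved the first by post-processing and gave an attack at 50% loss. We know of no security proof for the two-state protocol against general attacks.

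More is known about the four-state protocol. At bit error rate $e$, it is binding against $\frac12-2h(e)$ stored qubits per signal [7, Theorem 7.8], where $h$ is the binary entropy. This bound vanishes at $e\approx4.2\%$. Related protocols are secure in the noisy-storage model [8, 9], up to one qubit per signal when the channel is noiseless [10]. The uncertainty relation with quantum memory [11] shows that passing both tests costs at least $1-2h(e)$ qubits per signal, which says nothing above 11%. With no memory at all, the threshold 14.6% follows from the uncertainty principle for Hamming balls [12].

Parallel repetition also gives linear entanglement bounds for noisy tests [13], but without sharp constants. The recent strong superadditivity theorem for qubit pairs [14] is sharp, but it needs Alice's memory to split into one qubit per signal, and a cheater's memory need not split in this way.

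In this paper we prove security of both protocols against general attacks, together with attacks that match the noise and loss thresholds exactly. Theorem 1 treats the two-state protocol. Theorem 2 determines the trade-off between noise and memory for the four-state protocol to within 1.4%.

## II. The two-state protocol

Fix qubit states with $\langle\psi_0|\psi_1\rangle=\cos\theta$, where $0<\theta<\pi/2$. The observable $C_c$ gives the result $c$ on $|\psi_c\rangle$ and $1-c$ on the orthogonal state. The protocol of [4] has three phases.

***Initialization.*** Bob draws uniform bits $b_1,\dots,b_n$ and sends the states $|\psi_{b_i}\rangle$.

***Commitment.*** To commit to $c$, Alice measures $C_c$ on every qubit. She announces which positions she detected.

***Opening.*** Alice reveals $c$ and her results $r_i$. For each pair $(b,r)$, Bob counts the detected positions with $b_i=b$ and $r_i=r$. He accepts if all four counts are within $\delta n$ of their honest means.

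Hoeffding's inequality makes the protocol viable for every $\delta>0$. We assume that detection does not depend on the observable, so the protocol is perfectly concealing.

A cheating Alice receives all $n$ qubits without noise or loss and applies an arbitrary quantum instrument to them. She keeps an unlimited classical record $k$, which determines her announcement, and a quantum system $Q$ of at most $Rn$ qubits. To open $c$, she measures $Q$ in a way that depends on $k$ and $c$. Let $P_c$ be the probability that Bob accepts.

We call the protocol *binding at rate $R$* if there are $\delta,\gamma>0$ such that, for all large $n$ and all such attacks,
$$P_0+P_1\le1+e^{-\gamma n}.$$
This is the binding condition of [2]. We write $R^*$ for the supremum of these rates. Entropies are in bits.

## III. Optical noise and losses

We assume a single-photon source. Once systematic rotations are compensated, the optical noise studied in [4] acts on the statistics as depolarization with a single parameter $p<1$. Dark counts can be absorbed into $p$. Let $\eta>0$ be the probability of a detection. Writing $p_c(r|b)$ for the honest statistics of detected signals, we have
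$$\alpha:=p_0(1|0)=p_1(0|1)=\frac p2,\qquad \beta:=p_0(1|1)=p_1(0|0)=\frac p2+(1-p)\sin^2\theta .$$
Define
$$j=(\sqrt\beta-\sqrt\alpha)^2,\qquad \Gamma=\eta j-(1-\cos\theta),\qquad S_\theta=h\Big(\frac{1+\cos\theta}2\Big).$$
With $t_0=\sqrt{\beta/\alpha}$, also put
$$j_*=\frac{(t_0-1)^2\sin^2\theta}{t_0^2+1-2t_0\cos\theta},$$
read as $\sin^2\theta$ when $\alpha=0$.

**Theorem 1.**

(a) *If $\Gamma\le0$, Alice can reproduce the honest statistics for both commitments using single-qubit measurements and no quantum memory.*

(b) *If $\Gamma>0$, then*
$$\frac{3}{2\ln2}\,\Gamma\;\le\;R^*\;\le\;\frac{S_\theta}{j_*-1+\cos\theta}\,\Gamma .$$

(c) *$R^*\to S_\theta$ as $(p,\eta)\to(0,1)$, with equality at $p=0$, $\eta=1$.*

For $\theta=\pi/4$, the protocol is therefore secure if and only if
$$\eta(1-\sqrt p)^2>2-\sqrt2 .$$
This requires $p<5.51\%$ and $\eta>58.5\%$. In this region $t_0=1/\sqrt p>4.26$, and $j_*$ increases with $t_0$, so
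$$2.16\,\Gamma\le R^*\le5.4\,\Gamma .$$
At $p=0$ the upper constant is 2.91.

## IV. Optimal cheating strategies for Alice

### A. Without memory

We use a standard fact about pure states. Suppose two distributions $q_0,q_1$ satisfy $\sum_o\sqrt{q_0(o)q_1(o)}\ge\cos\theta$. Then some measurement yields $q_b$ on $|\psi_b\rangle$. Indeed, the vectors $\sum_o\sqrt{q_b(o)}|o\rangle$ can be tensored with ancilla states that lower their overlap to $\cos\theta$, and the resulting vectors are an isometric image of the $|\psi_b\rangle$.

Consider the following distributions, which are valid because $\alpha+\beta\le1$.

| Outcome | on $\psi_0$ | on $\psi_1$ | result to open 0 | result to open 1 |
|---|---|---|---|---|
| $+$ | $\eta\alpha$ | $\eta\beta$ | 1 | 1 |
| $-$ | $\eta\beta$ | $\eta\alpha$ | 0 | 0 |
| $?$ | $\eta(1-\alpha-\beta)$ | $\eta(1-\alpha-\beta)$ | 0 | 1 |
| lost | $1-\eta$ | $1-\eta$ | none | none |

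Either column of results has exactly the honest statistics. The overlap of the two distributions is $1-\eta j$, which is at least $\cos\theta$ when $\Gamma\le0$. This proves Theorem 1(a).

In [4], the cheater suffers the same noise as an honest Alice. The same type of attack applies there. Take $\theta=\pi/4$ and $\eta=1$, so that the received Bloch vectors are $(1-p)(1,0,\pm1)/\sqrt2$. At $1-p=1/(2-1/\sqrt2)$, that is, $p\approx22.7\%$, the measurement with elements
$$\tfrac18(3-X)\pm\tfrac1{\sqrt8}Z,\qquad\tfrac14(1+X)$$
reproduces the table exactly. This noise level is below the 26% found tolerable in [4] against the Breidbart measurement.

### B. With memory

Let $\Gamma>0$. Projecting onto the qubit state orthogonal to $|\psi_1\rangle-t_0|\psi_0\rangle$ succeeds on $\psi_0$ and $\psi_1$ with probabilities
$$\alpha_*=\frac{\sin^2\theta}{t_0^2+1-2t_0\cos\theta},\qquad\beta_*=t_0^2\alpha_*,$$
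and $(\sqrt{\beta_*}-\sqrt{\alpha_*})^2=j_*$. For $\alpha=0$, take the limit $t_0\to\infty$. Since $\alpha=\sin^2\theta/(t_0^2+1-2\cos^2\theta)$, we have
$$(\alpha,\beta)=\frac{j}{j_*}(\alpha_*,\beta_*),\qquad j\le j_* .$$

Alice stores each qubit with probability $\nu=\Gamma/(j_*-1+\cos\theta)$ and reports it as detected. At the opening she applies the above measurement, or its mirror image, to the stored qubits. From $\eta j\le j_*$ we get $\nu j_*\le\eta j$, and hence $\nu\le\eta$.

The other qubits must supply the table with $\eta\alpha$, $\eta\beta$ and $\eta(1-\alpha-\beta)$ replaced by
$$\eta\alpha-\nu\alpha_*,\qquad\eta\beta-\nu\beta_*,\qquad\eta(1-\alpha-\beta)-\nu(1-\alpha_*-\beta_*).$$
These entries are nonnegative. The new distributions have total mass $1-\nu$ and overlap
$$1-\nu-(\eta j-\nu j_*)=(1-\nu)\cos\theta,$$
so an immediate measurement realizes them. Schumacher compression [15] reduces the stored qubits to rate $\nu S_\theta$, which proves the upper bound in (b). Compressing all the qubits instead shows that $R^*\le S_\theta$ always holds.

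## V. Security against general attacks

### A. Entanglement-based description

Bob may equivalently prepare $(|0\rangle|\psi_0\rangle+|1\rangle|\psi_1\rangle)/\sqrt2$, keep the first qubit $B_i$, and measure $Z=\Pi_0-\Pi_1$ on it at the opening. The state of $B_i$ is $(1+\cos\theta\,X)/2$.

It only helps Alice to refine $k$ so that each value corresponds to one Kraus operator. Given $k$, the state $\Psi_k$ of $B=B_1\cdots B_n$ and $Q$ is then pure, with Schmidt rank at most $2^{Rn}$.

For $t>1$ define the scores
$$H_0(r)=\Big(1-\frac1t\Big)\sum_{i:\,r_i=1}(\Pi_1-t\Pi_0)_i,\qquad H_1(r)=\Big(1-\frac1t\Big)\sum_{i:\,r_i=0}(\Pi_0-t\Pi_1)_i,$$
where the sums run over detected positions. If Bob accepts $c$, then
$$H_c(r)\ge a_c:=n\big[\tfrac12\eta j_t-(1+t)\delta\big],\qquad j_t=\Big(1-\frac1t\Big)(\beta-t\alpha).\tag{1}$$
We have $\sup_t j_t=j$, attained at $t=t_0$ or approached as $t\to\infty$. We write $\langle H_c\rangle$ for the expected score, including the average over Alice's result $r$.

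### B. Memory needed for a given average score

The first lemma is a form of the monogamy argument of [16, 17].

**Lemma 1.** *Let $BQ$ be in a pure state. Measure $B_1,\dots,B_n$ in turn with rank-one measurements, each of which may depend on the earlier outcomes. Then the outcomes $M_i$ satisfy*
$$S(B)=\sum_iI(M_i:Q\,|\,M_{<i}).$$

*Proof.* Given all the outcomes, $Q$ is pure. Hence $S(B)=S(Q)=I(M_1\cdots M_n:Q)$, and the chain rule applies. ∎

Only Bob's qubits are measured here. This is why no structure on $Q$ is needed.

**Lemma 2.** *Let $\omega$ be a state of a qubit and a finite-dimensional system $Q$. For operators $0\le E_0,E_1\le1$ on $Q$ and $t>1$, put*
$$\mathcal J=\Big(1-\frac1t\Big)\operatorname{Tr}\omega\big[(\Pi_1-t\Pi_0)\otimes E_0+(\Pi_0-t\Pi_1)\otimes E_1\big].$$
*There is a basis measurement $M$ of the qubit such that*
$$I(M:Q)\ge\frac3{2\ln2}\big(\mathcal J+\langle X\rangle-1\big).\tag{2}$$
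*Moreover, for each $\epsilon>0$ there is $\Lambda>0$, depending only on $\epsilon$ and $\theta$, such that*
$$I(M:Q)\ge S_\theta-\epsilon-\Lambda\big(1+\cos^2\theta-\mathcal J-2\cos\theta\,\langle X\rangle\big).\tag{3}$$

The proof is in Appendix A. Both bounds have the form $\lambda_1\mathcal J+\lambda_2\langle X\rangle-\lambda_0$ with $\lambda_1,\lambda_2>0$.

Apply the lemma to the state of $B_iQ$ conditioned on $M_{<i}$. Take $E_c$ to be the operator for the event that position $i$ enters $H_c$. Averaging, and summing with Lemma 1, gives
$$S(B)\ge\lambda_1\big(\langle H_0\rangle+\langle H_1\rangle\big)+\lambda_2\Big\langle\sum_iX_i\Big\rangle-\lambda_0n\tag{4}$$
for every pure state and every pair of measurements on $Q$.

### C. From average scores to binding

A bound on average scores only keeps $P_0+P_1$ away from 2. The next lemma brings it down to 1.

For a subspace $W$ of $n$ qubits, let $W_d$ be the span of all vectors obtained from $W$ by operators acting on at most $d$ qubits. A *strategy on $W$* consists of a unit vector in $W\otimes Q$, for any finite-dimensional $Q$, and two measurements on $Q$.

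**Lemma 3.** *For $c=0,1$ and $r$ in a finite set, let $H_c(r)$ be a sum of $n$ Hermitian operators of norm at most 1, one on each qubit. Let $|a_c|\le n$ and $0<\Delta<1$. Suppose every strategy on $W_{\Delta n}$ satisfies*
$$\langle H_0\rangle+\langle H_1\rangle\le a_0+a_1-\Delta n .$$
*Then, for $n\ge n_0$, every strategy on $W$ satisfies*
$$\Pr[H_0\ge a_0]+\Pr[H_1\ge a_1]\le1+e^{-\gamma n}.$$
*The constants $\gamma>0$ and $n_0$ depend only on $\Delta$.*

The proof is in Appendix B. Enlarging a subspace by local operators is the idea behind blowing-up proofs of strong converses; see [18] and the work of Winter discussed there. Our setting differs in that there are two incompatible tests, so there is no single success event to amplify.

### D. Proof of the lower bounds in Theorem 1

Fix $t$ and a rate
$$R<R_0:=\lambda_1\eta j_t+\lambda_2\cos\theta-\lambda_0 .$$
Let $G$ project onto $\sum_iX_i\ge(\cos\theta-\delta)n$. Averaged over $k$, Bob's state is a product state. Hoeffding's inequality therefore gives $\mathbb E_k\|(1-G)\Psi_k\|\le e^{-\delta^2n/4}$, and replacing $\Psi_k$ by $G\Psi_k$ changes $P_0+P_1$ by at most $4e^{-\delta^2n/4}$.

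Let $W$ be the support of $G\Psi_k$ on $B$, so that $\dim W\le2^{Rn}$. For $\Delta\le\frac12$, counting Pauli operators of weight at most $\Delta n$ gives
$$\log_2\dim W_{\Delta n}\le n\,[R+h(\Delta)+2\Delta].$$
Also, $\sum_iX_i\ge(\cos\theta-\delta-2\Delta)n$ on $W_{\Delta n}$. By (4), every strategy on $W_{\Delta n}$ satisfies
$$\langle H_0\rangle+\langle H_1\rangle\le n\Big[\eta j_t-\frac{R_0-R-h(\Delta)-2\Delta-\lambda_2(\delta+2\Delta)}{\lambda_1}\Big].$$

For small $\delta$ and $\Delta$, the right side is at most $a_0+a_1-t\Delta n$. Lemma 3 then applies to $H_c/t$, uniformly in $k$. Together with (1), this shows that the protocol is binding at rate $R$. Hence $R^*\ge R_0$.

Now let $j_t\to j$. Inequality (2) gives $R^*\ge3\Gamma/(2\ln2)$. Inequality (3) gives
$$R^*\ge S_\theta-\epsilon-\Lambda(\sin^2\theta-\eta j).$$
Since $\eta j\to\sin^2\theta$ as $(p,\eta)\to(0,1)$, this proves (c). ∎

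## VI. The four-state protocol

Bob now sends uniformly random eigenstates of $Z$ or $X$. Alice measures $Z$ to commit to 0 and $X$ to commit to 1. She announces the $n'$ detected positions during the commitment phase, and Bob requires $n'\ge(\eta-\delta)n$. With $e=p/2$, he accepts $c$ if there are at most $(e+\delta)n'/2$ errors among the detected positions prepared in basis $c$.

Let $e_*=\sin^2(\pi/8)\approx14.64\%$, and let $\lambda$ solve
$$\lambda e_*=1-\log_2(1+2^{-\lambda}),\qquad0.986<\lambda e_*<1 .$$
Such a solution exists because $\log_2(1+2^{-6.7})<0.014$ and $0.986/e_*>6.7$. Put $e_0=1/(1+2^\lambda)<0.01$, and define
$$\varphi(e)=\begin{cases}1-h(e),&e\le e_0,\\ \lambda(e_*-e),&e\ge e_0.\end{cases}$$
The line is tangent to $1-h$ at $e_0$, so $\varphi$ is convex and strictly decreasing.

**Theorem 2.** *For $e\ge e_*$, the four-state protocol can be broken without quantum memory. For $e<e_*$ and every $\eta>0$,*
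$$0.986\,\eta\Big(1-\frac e{e_*}\Big)\le\eta\,\varphi(e)\le R^*\le\eta\Big(1-\frac e{e_*}\Big).$$

The table compares these bounds with the earlier ones for $\eta=1$, in qubits per signal.

| $e$ | $\frac12-2h(e)$ [7] | $1-2h(e)$ [11] | secure below | broken above |
|---|---|---|---|---|
| 1% | 0.338 | 0.838 | 0.918 | 0.932 |
| 4% | 0.015 | 0.515 | 0.716 | 0.727 |
| 8% | none | 0.196 | 0.447 | 0.454 |
| 12% | none | none | 0.178 | 0.181 |

The proof uses the following counterpart of Lemma 2, proved in Appendix C.

**Lemma 4.** *Let $A_0,A_1$ be Hermitian contractions on $Q$, and define $\bar e$ by*
$$\langle Z\otimes A_0+X\otimes A_1\rangle=2(1-2\bar e).$$
*Let $M$ measure one of $(Z\pm X)/\sqrt2$, chosen uniformly, and record both the choice and the result. Then $I(M:Q)\ge\varphi(\bar e)$.*

*Proof of Theorem 2.* For the attack, Alice reports each position with probability $\eta$ and stores a random fraction $1-e/e_*$ of the reported qubits. She measures the others with the four operators
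$$\tfrac14\big[1+(\pm Z\pm X)/\sqrt2\big],$$
using the first sign to open 0 and the second to open 1. Each marginal is the honest measurement with error $e_*$, so the overall statistics are honest with error $e$. For $e\ge e_*$ she stores nothing and adds bit flips.

For security, let Bob keep halves of maximally entangled pairs. Measuring his undetected qubits and appending the outcomes to $k$ does not increase the Schmidt rank. On the remaining $n'$ qubits put
$$H_0(r)=\sum_i(-1)^{r_i}Z_i,\qquad H_1(r)=\sum_i(-1)^{r_i}X_i .$$
Bob's test amounts to measuring all these qubits in basis $c$ and inspecting each with probability $\frac12$. If $H_c<a_c:=(1-2e-4\delta)n'$, he therefore accepts with exponentially small probability.

Lemmas 1 and 4, with convexity of $\varphi$, give $S(B)\ge n'\varphi(\bar e)$ whenever $\langle H_0\rangle+\langle H_1\rangle=2(1-2\bar e)n'$. Let $W$ be the support of Bob's state and let $R<\eta\varphi(e)$. On $W_{\Delta n'}$ we obtain
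$$\varphi(\bar e)\le\frac R{\eta-\delta}+h(\Delta)+2\Delta .$$
For small $\delta$ and $\Delta$, this forces $\bar e\ge e+2\delta+\Delta/4$. That is the hypothesis of Lemma 3, so the protocol is binding at rate $R$. ∎

## VII. Non-demolition measurements and noisy memory

Perfect non-demolition measurements are already included in the attacks of Section II. Noisy memories reduce to bounded ones by the argument of Berta *et al.* [19].

Suppose Alice's memory consists of $\nu n$ uses of a channel $\mathcal N$ with entanglement cost $E_C(\mathcal N)$. By definition of this cost, the memory can be simulated, with vanishing diamond-norm error, by local operations, classical communication and $\nu n(E_C+\epsilon)$ ebits. The simulating channel has Kraus operators of rank at most $2^{\nu n(E_C+\epsilon)}$. Giving Alice the Kraus label yields a bounded-memory attack. Hence both protocols satisfy
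$$P_0+P_1\le1+o(1)\qquad\text{whenever}\qquad\nu E_C(\mathcal N)<R^*,$$
even if Alice uses quantum error correction. For a depolarizing qubit memory of visibility $V$, one may use the bound $E_C\le h\big(\frac12+\frac12\sqrt{1-\mathcal C^2}\big)$ with $\mathcal C=\max\{0,(3V-1)/2\}$ [19].

## VIII. Conclusions

The two-state protocol is secure exactly when $\eta(\sqrt\beta-\sqrt\alpha)^2>1-\cos\theta$, and it then resists all coherent attacks with a linear amount of quantum memory. The four-state protocol tolerates any loss and any error rate below 14.6%. For that protocol, no coherent attack saves more than 1.4% of the memory used by storing some qubits and measuring the rest in the Breidbart bases.

We have not closed this last gap, nor the constant-factor gap in Theorem 1(b). The results are asymptotic and assume single photons. We have not optimized $\gamma$ or $n_0$.

## Appendix A: Proof of Lemma 2

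**Preliminaries.** Let $g(y)=h\big(\frac12+\frac12\sqrt{1-y}\big)$, the entropy of a qubit whose Bloch vector has squared length $1-y$. Its derivative is
$$g'(y)=\frac1{2\ln2}\sum_{k\ge0}\frac{(1-y)^k}{2k+1},$$
so $g$ is increasing and concave. We need two bounds:
$$g'(y)\ge\frac{3}{2\ln2\,(1+2\sqrt y)},\qquad\frac1{6\ln2}\le-yg''(y)\le\frac1{4\ln2}.\tag{A1}$$
With $1-y=\tanh^2z$, the first reads $z(2+\cosh z)\ge3\sinh z$, which holds term by term. For the second, $-2\ln2\cdot yg''(y)$ is the average of $k/(2k+1)$ over $k\ge1$ with weights $y(1-y)^{k-1}$.

**Reduction to two qubits.** Choose $M$ to be a Pauli observable in the $Y$–$Z$ plane with $\langle M\rangle=0$. (Unbiased measurements are also used in [14].) Then $I(M:Q)=1-H(M|Q)$.

By linearity we may take $E_0,E_1$ to be projectors. Jordan's lemma splits $Q$ into invariant blocks of dimension at most two. After padding one-dimensional blocks with an unoccupied dimension, each block is a qubit on which
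$$E_{0,1}=\tfrac12\big(1-\cos\chi\,X_Q\mp\sin\chi\,Z_Q\big).$$

Measuring the block label cannot decrease $H(M|Q)$. Neither can averaging a block state with its conjugate by $X\otimes X_Q$, because $H(M|Q)$ is concave and the conjugation only relabels $M$.

In an averaged block, $M$ is unbiased. Given $M=\pm1$, the Bloch vector of $Q$ is $(w,\pm\mathbf t)$, where
$$w=\langle X_Q\rangle,\qquad\mathbf t=(\langle M\otimes Y_Q\rangle,\langle M\otimes Z_Q\rangle).$$
Hence $I(M:Q)$ is at least the average over blocks of $g(1-w^2)-g(1-w^2-|\mathbf t|^2)$. Since (2) and (3) are linear, it suffices to bound this quantity in one block.

**Parameters of a block.** In each eigenspace $X\otimes X_Q=\pm1$, the operators $X$, $Z\otimes Z_Q$ and $Y\otimes Z_Q$ act as the Pauli operators of a qubit. Let $(u_\pm,\mathbf v_\pm)\in\mathbb R\times\mathbb R^2$ be the corresponding unnormalized Bloch vectors. Their lengths sum to at most 1, and
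$$x:=\langle X\rangle=u_++u_-,\qquad w=u_+-u_- .$$
Put $T=|\mathbf v_+|+|\mathbf v_-|$ and $C=|\mathbf v_+|-|\mathbf v_-|$. Then $|\langle Z\otimes Z_Q\rangle|\le T$.

Let $\mathbf e$ be the direction of $M$ and $\mathbf e'$ a perpendicular unit vector. Up to signs, the components of $\mathbf t$ are $\mathbf e'\cdot(\mathbf v_+-\mathbf v_-)$ and $\mathbf e\cdot(\mathbf v_++\mathbf v_-)$. So $\mathbf t$ is a sum of two vectors of lengths $|\mathbf v_\pm|$, and $|\mathbf t|\ge|C|$. With $\ell=\sqrt{1-w^2}$, the block therefore contributes at least
$$\mathcal I:=g(\ell^2)-g(\ell^2-C^2).$$

By the triangle inequality, the vectors $(x,T)$, $(w,T)$ and $(w,C)$ have length at most 1. If $\rho_\pm$ are the two Bloch lengths, then
$$1+(xw+TC)^2-x^2-T^2-w^2-C^2=[1-(\rho_++\rho_-)^2][1-(\rho_+-\rho_-)^2]\ge0 .$$
Multiplying by $\ell^2$ and rearranging gives
$$(x\ell^2-wTC)^2\le(\ell^2-T^2)(\ell^2-C^2).\tag{A2}$$

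**The score.** Put $\tau=(t-1)/(t+1)$ and $N=\sqrt{\tau^2w^2+T^2}$. Substituting $E_0$ and $E_1$ gives
$$\mathcal J=\frac{2\tau}{1-\tau^2}\big(\tau w\cos\chi+\langle Z\otimes Z_Q\rangle\sin\chi-\tau\big)\le\frac{2\tau(N-\tau)}{1-\tau^2}.$$
Let $\mu=1+\sqrt{\ell^2-T^2}$. Using $2\tau N\le\mu\tau^2+N^2/\mu$ and $\mu^2-2\mu+w^2=-T^2$, we get
$$\mathcal J\le J:=T^2/\mu .$$

**Proof of (2).** We claim that
$$J+x-1\le\frac{C^2}{1+2\ell}.\tag{A3}$$
This suffices, because concavity and (A1) give
$$\mathcal I\ge g'(\ell^2)\,C^2\ge\frac{3}{2\ln2}\cdot\frac{C^2}{1+2\ell}.$$

If $\ell=0$, then $J=0$ and (A3) holds. Otherwise write $T=\ell\sqrt{1-s^2}$ and $|C|=\ell m$, with $s,m\in[0,1]$. Then $J=\ell^2(1-s^2)/(1+\ell s)$, and (A2) gives
$$x\le|w|\,m\sqrt{1-s^2}+s\sqrt{1-m^2}.$$
If $\ell=1$, then $x\le s=1-J$ and (A3) holds again.

For $0<\ell<1$, set $\kappa=\ell^2/(1+2\ell)$ and $\zeta=1-\ell+\ell s$. Apply the arithmetic–geometric mean inequality to the two terms, with weights $\zeta+2\kappa$ and $\zeta$. This gives
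$$x\le\kappa m^2+s+\frac{(\zeta-s)^2}{2\zeta}+\frac{(1-\ell^2)(1-s^2)}{2(\zeta+2\kappa)}.$$
Now
$$\zeta-s=(1-\ell)(1-s),\qquad\zeta\ge(1-\ell)(1+\ell s),\qquad\zeta+2\kappa\ge\frac{(1+\ell)(1+\ell s)}{1+2\ell}.$$
Therefore
$$x\le\kappa m^2+s+\frac{(1-\ell)(1-s)(1+\ell+\ell s)}{1+\ell s}=\kappa m^2+1-J,$$
which is (A3).

**Proof of (3).** The block parameters range over a compact set, on which
$$D:=1+\cos^2\theta-J-2x\cos\theta=(x-\cos\theta)^2+(1-x^2-J)$$
is continuous. Since $J\le T^2\le1-x^2$, we have $D\ge0$.

If $D=0$, then $x=\cos\theta$ and $T=\ell=\sin\theta$. In that case (A2) forces $|C|=\sin\theta$, so $\mathcal I=S_\theta$. Hence $D$ is bounded below by some $D_0>0$ on the closed set where $\mathcal I\le S_\theta-\epsilon$. Since $\mathcal I\ge0$ and $S_\theta\le1$, the choice $\Lambda=1/D_0$ proves (3). ∎

## Appendix B: Proof of Lemma 3

By Naimark's theorem, we may take the measurements $\{M_c^r\}_r$ to be projective. Writing $\{\cdot\}$ for spectral projectors, define
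$$P_c^d=\sum_r\{H_c(r)\ge a_c-d\}\otimes M_c^r,$$
and let $\Pi^d$ project onto $W_d\otimes Q$. Let $1+f(d)$ be the supremum of $\langle P_0^d+P_1^d\rangle$ over all strategies on $W_d$. The function $f$ is nondecreasing, and we must bound $f(0)$.

The main step is a recursion. Fix $0<w\le n$ and put $\varepsilon=e^{-w^3/(20n^2)}$. We show that, for $0<F<1$ and $d\ge0$,
$$f(d+6w)\le F\quad\Longrightarrow\quad f(d)\le\frac{2F^{3/2}}{1+F}+C_0\varepsilon,\tag{B1}$$
where $C_0$ is an absolute constant. Assume the left side, and write $d'=d+6w$.

**Step 1: overlaps.** Let $u_0,u_1\in W_{d'}\otimes Q$ have norm at most 1, and put $\epsilon_c=\|(1-P_c^{d'})u_c\|$. Then
$$|\langle u_0|u_1\rangle|\le F\|u_0\|\|u_1\|+2\epsilon_0+2\epsilon_1.\tag{B2}$$
For unit vectors, this follows from $P_c^{d'}\ge|u_c\rangle\langle u_c|-2\epsilon_c$, because $\sum_c|u_c\rangle\langle u_c|$ has top eigenvalue $1+|\langle u_0|u_1\rangle|$. The general case follows by rescaling.

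**Step 2: filters.** Let $A$ contain each qubit independently with probability $w/n$. Let $H_c^A(r)$ be the part of $H_c(r)$ acting on $A$, and define the projector
$$R_c^{b,A}=\sum_r\Big\{\frac nwH_c^A(r)\ge a_c-b-\frac w2\Big\}\otimes M_c^r .$$
The single-qubit terms of $H_c(r)$ commute. In their joint eigenbasis, Bernstein's inequality shows that $\frac nwH_c^A$ deviates from $H_c$ by $w/2$ in a given direction with probability at most $\varepsilon^2$. Thus $\mathbb E_AR_c^{b,A}$ is at least $1-\varepsilon^2$ on the range of $P_c^b$, and at most $\varepsilon^2$ on the kernel of $P_c^{b+w}$. Also, $\Pr[|A|>2w]\le\varepsilon^2$.

Define
$$K_c^b=\mathbb E_A\big[\mathbf 1_{|A|\le2w}\,R_c^{b,A}\big].$$
This operator lies between 0 and 1 and commutes with every $P_c^{b'}$. It is at least $1-2\varepsilon^2$ on the range of $P_c^b$ and at most $\varepsilon^2$ on the kernel of $P_c^{b+w}$. It maps $W_{b'}\otimes Q$ into $W_{b'+2w}\otimes Q$ for every $b'$.

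**Step 3: a separating observable.** Let $E_c(r)$ be the compression of $\{H_c(r)\ge a_c-d'\}$ to $W_{d'}$. Any two decompositions of a state can be steered from its purification. Hence $1+f(d')$ is the maximum of $\sum_{c,r}\operatorname{Tr}\rho_{c,r}E_c(r)$ over positive operators on $W_{d'}$ such that $\sum_r\rho_{0,r}=\sum_r\rho_{1,r}$ has trace one.

This semidefinite program is strictly feasible. Duality gives an operator $T$ on $W_{d'}$ with
$$T\ge E_0(r),\qquad1+F-T\ge E_1(r)\qquad\text{for all }r .$$
Let $S=2T/(1+F)-1$ on $W_{d'}$, extended by zero, and let $\sigma=(1-F)/(1+F)$. Then $\|S\|\le1$, and every unit vector $u\in W_{d'}\otimes Q$ satisfies
$$(-1)^c\langle u|S|u\rangle\ge\sigma-2\|(1-P_c^{d'})u\|^2.\tag{B3}$$

Let $S_A$ be the average of $U^\dagger SU$ over Pauli operators $U$ on $A$, and let $\tilde S=\mathbb E_AS_A$. Since $S_A$ acts trivially on $A$ and on $Q$, it commutes with $R=R_c^{b,A}$. Therefore
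$$|\langle y|S_A|u\rangle|\le\|Ry\|+\|(1-R)u\|$$
for all unit vectors $y$ and $u$. Averaging over $A$ and using Step 2 gives
$$\|(1-P_c^{b+w})\,\tilde S\,P_c^b\|\le2\varepsilon.\tag{B4}$$

**Step 4: the recursion.** Take a unit vector $\Psi\in W_d\otimes Q$. Put $\pi_c=\langle\Psi|K_c^d|\Psi\rangle$, so that $\pi_c\ge\langle P_c^d\rangle-2\varepsilon^2$. If some $\pi_c\le\varepsilon$, then $\langle P_0^d+P_1^d\rangle\le1+O(\varepsilon)$ and we are done.

Otherwise let $u_c=K_c^d\Psi/\|K_c^d\Psi\|$. Then
$$u_c\in W_{d+2w}\otimes Q,\qquad\|(1-P_c^{d+w})u_c\|\le\varepsilon,\qquad|\langle\Psi|u_c\rangle|^2\ge\pi_c .$$
The last property gives $\pi_0+\pi_1\le1+|\langle u_0|u_1\rangle|$.

A unitary on at most $2w$ qubits maps $W_{d+2w}$ into $W_{d+4w}$. It also maps the range of $P_c^{d+w}$ into that of $P_c^{d+5w}$. So (B3) gives
$$(-1)^c\langle u_c|\tilde S|u_c\rangle\ge\sigma-O(\varepsilon^2).$$
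Put $y_c=\frac12\big(1-(-1)^c\sigma\tilde S\big)u_c$. Then
$$\langle u_0|u_1\rangle=\langle y_0|u_1\rangle+\langle u_0|y_1\rangle,\qquad\|y_c\|\le\tfrac12\sqrt{1-\sigma^2}+O(\varepsilon).$$
By (B4), we also have $\|(1-P_c^{d+2w})y_c\|=O(\varepsilon)$.

The vector $y_c$ need not lie in $W_{d'}\otimes Q$, so we replace it by
$$z_c=K_c^{d+2w}\,\Pi^{d+4w}\,y_c\in W_{d'}\otimes Q .$$
This vector satisfies $\|z_c\|\le\|y_c\|$ and $\|(1-P_c^{d'})z_c\|\le\varepsilon^2$. Since $K_c^{d+2w}u_{1-c}$ lies in $W_{d+4w}\otimes Q$,
$$\langle z_c|u_{1-c}\rangle=\langle K_c^{d+2w}y_c|u_{1-c}\rangle=\langle y_c|u_{1-c}\rangle+O(\varepsilon).$$
Applying (B2) to the pairs $(z_0,u_1)$ and $(u_0,z_1)$ gives
$$|\langle u_0|u_1\rangle|\le F\sqrt{1-\sigma^2}+O(\varepsilon).$$
As $\sqrt{1-\sigma^2}=2\sqrt F/(1+F)$, this proves (B1).

**Step 5: iteration.** Let $d_0=\Delta n/4$. Every strategy satisfies
$$\langle H_c\rangle\ge a_c-d_0-2n\big(1-\langle P_c^{d_0}\rangle\big).$$
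The hypothesis of the lemma therefore gives $f(d_0)\le F_0:=1-\Delta/4$.

Choose $\xi>0$ such that $2\sqrt F/(1+F)\le F^{2\xi}$ on $(0,F_0]$. This is possible because the left side is continuous, less than 1 there, and asymptotic to $2\sqrt F$ as $F\to0$. Set
$$F_i=F_0^{(1+\xi)^i},\qquad w_i=C_1\big[n^2(1+\xi)^i\big]^{1/3},\qquad d_{i+1}=d_i-6w_i .$$
Take $C_1=C_1(\Delta)$ large enough that $C_0e^{-w_i^3/(20n^2)}\le(1-F_0^\xi)F_{i+1}$ for all $i$. Then (B1) shows by induction that $f(d_i)\le F_i$ as long as $d_i\ge0$.

The $w_i$ grow geometrically. Hence $d_i\ge0$ whenever $(1+\xi)^i\le\gamma'n$, for some $\gamma'=\gamma'(\Delta)>0$. The largest such $i$ gives $f(0)\le F_i\le e^{-\gamma n}$. ∎

## Appendix C: Proof of Lemma 4

We may take $A_0,A_1$ to have eigenvalues $\pm1$. As in Appendix A, we split $Q$ into qubit blocks, on which $A_{0,1}=\cos\chi\,Z_Q\pm\sin\chi\,X_Q$. Data processing and the chain rule show that $I(M:Q)$ is at least its average over blocks. Since $\varphi$ is convex, it suffices to treat one block.

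Let $N_\pm=(Z\pm X)/\sqrt2$, and put $T_+=\langle N_+\otimes Z_Q\rangle$ and $T_-=\langle N_-\otimes X_Q\rangle$. Then
$$2(1-2\bar e)=\sqrt2\,(T_+\cos\chi+T_-\sin\chi),$$
so $2(1-2\bar e)^2\le T_+^2+T_-^2$.

Let $\mathbf w$ be the Bloch vector of $Q$, and $\mathbf w_M$ its Bloch vector given $M$. Put $L=1-|\mathbf w|^2$ and $y=1-\mathbb E|\mathbf w_M|^2$, so that $y\le L$. Concavity of $g$ gives
$$I(M:Q)\ge g(L)-g(y).$$
By Cauchy–Schwarz in each component, $\mathbb E|\mathbf w_M|^2$ is at least $T_+^2+w_x^2+w_y^2$ when $N_+$ is measured. It is at least $T_-^2+w_y^2+w_z^2$ when $N_-$ is measured. Adding these bounds gives
$$T_+^2+T_-^2\le1+L-2y .$$

Define $e'\le\frac12$ by $2(1-2e')^2=1+L-2y$. Then $e'\le\bar e$, and it remains to prove that $g(L)-g(y)\ge\varphi(e')$.

**The linear part.** We show that
$$g(L)-g(y)\ge\lambda(e_*-e')=\mu\big(\sqrt{1+L-2y}-1\big),\qquad\mu=\frac{\lambda}{2\sqrt2}<1+\sqrt2 .$$
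This is trivial for $y\ge L/2$. Otherwise write $y=\nu L$ with $\nu<\frac12$, and let $G(L)$ be the left side minus the right side at fixed $\nu$.

Use (A1), together with $z(1+z)^{-3/2}\le2^{-3/2}$ for $z\in[0,1]$. This gives
$$LG''(L)\le-\frac1{6\ln2}+\frac\nu{4\ln2}+\frac{(1-2\nu)\mu}{8\sqrt2}\le(1-2\nu)\Big(\frac\mu{8\sqrt2}-\frac1{6\ln2}\Big)<0,$$
since $\mu/(8\sqrt2)<0.22$ and $1/(6\ln2)>0.24$. So $G$ is concave, and it suffices to check the endpoints.

We have $G(0)=0$. At $L=1$ we have $g(y)=h(e')$, so
$$G(1)=1-h(e')-\lambda(e_*-e')\ge0,$$
because the line is tangent to the convex function $1-h$.

**The range $e'\le e_0$.** Here $L-2y\ge0.92$, so $L\ge0.92$ and $y\le0.04$. At fixed $e'$, the derivative of $g(L)-g(y)$ with respect to $y$ is $2g'(L)-g'(y)$. The series for $g'$ gives $2\ln2\cdot g'(L)\le1.03$, while (A1) gives $2\ln2\cdot g'(y)\ge2.14$. The derivative is therefore negative. The minimum is attained at $L=1$, where the value is $1-h(e')$. ∎
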